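\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\setlist[enumerate]{nosep,label=(\roman*)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rist}{\operatorname{Rist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

\title{Standard bases for groups of bounded automata\\ and Subgroup Membership in the Basilica group}
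\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Subgroup Membership is uniformly decidable in every torsion-free or periodic group generated by bounded automata. In particular, it is decidable in the Basilica group. Over the binary alphabet we also show that, in any finitely generated group of bounded automata, each finitely generated subgroup has a decidable membership problem. The proofs attach to a subgroup a finite \emph{standard basis}, built from normal subgroups that are stable under a shift down the tree. These bases resemble Dong's standard bases for shift-stable subgroups of restricted direct products.
\end{abstract}

\section{Introduction}

\subsection{Subgroup Membership in groups generated by automata}
Given elements $k_1,\dots,k_r,f$ of a group, \emph{Subgroup Membership} asks whether $f\in\gen{k_1,\dots,k_r}$. For groups generated by finite automata the problem is undecidable in general, because these include $\mathrm{GL}_4(\Z)$~\cite{BS} and hence Mikhailova's examples~\cite{Mi}. Many of the best-known automaton groups, however, are generated by \emph{bounded} automata in the sense of Sidki~\cite{Si}. Examples are the Grigorchuk group, the Gupta--Sidki groups and the Basilica group.

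Bounded automata have good algorithmic properties. The order problem is decidable for them~\cite{BBSZ}, and so is finiteness of the group they generate~\cite{BW}. Less is known about membership. Grigorchuk and Wilson~\cite{GW} solved it in the Grigorchuk group. Their method was extended to the Gupta--Sidki $3$-group by Garrido~\cite{Ga}, and to the periodic GGS groups by Francoeur and Leemann~\cite{FL}. All of these are just-infinite branch $p$-groups, and the proofs go through subgroup separability. Membership in stabilizers of rays is studied in~\cite{ET0L}. To our knowledge, Subgroup Membership has remained open for the Basilica group, which is torsion-free and is neither branch nor just-infinite.

A related result is the recent solution by Dong~\cite{Dong} of Subgroup Membership in $E\wr\Z^n$, for finite $E$ (see also~\cite{BD} for the lampshuffler of $\Z$). Dong regards elements of $E^{(\N^n)}$ as tiles and describes a shift-stable group of tiles by its leading coefficients. As conjugation acts cell by cell, a test of bounded radius recognizes when finitely many tiles form a standard basis. Membership is then decided by reduction. We use this locality of conjugation in Theorem~\ref{thm:nilpotent}, and our algorithm has a similar outline, with a rooted tree in place of $\N^n$. The paper has two aims:
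\begin{enumerate}[label=\arabic*.]
\item To define standard bases for finitely generated groups of bounded automata, to prove that they exist, and to recognize them by a finite test.
\item To use them to decide Subgroup Membership.
\end{enumerate}

\subsection{Bounded automata and standard bases}
Let $X$ be a finite alphabet with $|X|\ge2$. For an automorphism $g$ of the rooted tree $X^*$, the \emph{section} $g|_v$ at a vertex $v$ is defined by $g(vw)=g(v)\,g|_v(w)$. We call $g$ a \emph{bounded automaton} if it has finitely many distinct sections and
\[
\sup_n\ \#\{v\in X^n \mid g|_v\neq1\}<\infty .
\]
Bounded automata form a group $\B$, which acts on the boundary $X^\omega$. For example, the Basilica group is generated by the elements $a,b$ given on $X=\{0,1\}$ by
\[
a(0w)=0w,\qquad a(1w)=1b(w),\qquad b(0w)=1w,\qquad b(1w)=0a(w).
\]

On any level of the tree, a bounded automaton is a permutation of the vertices together with a tile that has a bounded number of non-trivial cells. The role of translation is played by the \emph{shift} that places a given automorphism below a vertex, or below a tuple of vertices. A subgroup $K\le\B$ need not be stable under any shift. The main work of the paper is to find shift-stable normal subgroups inside its groups of sections, with virtually nilpotent quotients. A standard basis (Definition~\ref{def:basis}) records these quotients and a rule that reduces an element to its sections. The reduction stops at short elements or at certain groups called \emph{leaves}.

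\begin{theorem}[Sections~\ref{sec:normal}--\ref{sec:bases}]\label{thm:structure}
Let $K\le\B$ be finitely generated.
\begin{enumerate}
\item If a normal subgroup $N\le K$ acts as an infinite group on every infinite orbit closure of $K$ in $X^\omega$, then $K/N$ is virtually nilpotent.
\item Some level stabilizer of $K$ has a standard basis whose leaves are finite or (locally finite)-by-$\Z$.
\item If $K$ is periodic, or has no infinite locally finite normal subgroup, then these leaves are virtually cyclic.
\end{enumerate}
\end{theorem}

Finite groups count as virtually cyclic. For the Basilica group itself, (i) is due to Francoeur~\cite{Fr}.

\subsection{Decidability results}
Our main result is the following.

\begin{theorem}\label{thm:main}
There is an algorithm that takes bounded automata $k_1,\dots,k_r,f$ over any finite alphabet and decides whether $f\in K=\gen{k_1,\dots,k_r}$, provided that $K$ is periodic or has no infinite locally finite normal subgroup.
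\end{theorem}

The hypothesis holds whenever $K$ is virtually torsion-free. By Lemma~\ref{lem:branching}(i) it also holds whenever $K$ is level-transitive.

\begin{corollary}
Subgroup Membership is uniformly decidable in every virtually torsion-free group and in every periodic group generated by bounded automata. In particular, it is decidable in the Basilica group.
\end{corollary}

Here we use that the Basilica group is torsion-free~\cite{GZ}. For binary automata the hypothesis on $K$ can be removed, at the price of an algorithm that depends on $K$.

\begin{theorem}\label{thm:binary}
Let $K\le G\le\B$ be finitely generated, and suppose that $K$ acts on every level as a $p$-group, for a fixed prime $p$. This always holds if $|X|=2$. Then it is decidable whether a given element of $G$ lies in $K$.
\end{theorem}

We do not settle the problem for all of $\B$. Section~\ref{sec:conclusion} describes the remaining case. Table~\ref{tbl} compares our results with earlier ones.

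\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Ambient group & Subgroup Membership & Main argument\\
\hline\hline
finite automata & undecidable \cite{Mi,BS} & $F_2\times F_2$\\
\hline
Grigorchuk, periodic GGS & decidable \cite{GW,Ga,FL} & separability\\
\hline
bounded, torsion-free or periodic & \textbf{decidable (Section~\ref{sec:bases})} & standard bases\\
\hline
bounded, binary & \textbf{non-uniformly decidable} & standard bases and\\
 & \textbf{(Section~\ref{sec:lamps})} & a rank bound\\
\hline
\end{tabular}
\caption{Membership in groups generated by automata.}\label{tbl}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Contraction and notation}
Bondarenko and Nekrashevych~\cite{BN} proved that a finitely generated subgroup of $\B$ closed under sections is \emph{contracting}: it has a finite subset that contains all sufficiently deep sections of each element. Hence any finite subset of $\B$ lies in a finite symmetric set $S\ni1$, closed under sections, such that $(ss')|_v\in S$ for all $s,s'\in S$ and all $v$ on some level $n_0\ge1$. Equality of automata is decidable, so $S$ and $n_0$ can be found by search. We replace $X$ by $X^{n_0}$ and put $G=\gen S$. The word length over $S$ then satisfies
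\begin{equation}\label{eq:contract}
\|g|_x\|\le(\|g\|+1)/2\qquad(g\in G,\ x\in X).
\end{equation}

Let $\Omega_m$ be the disjoint union of $m$ copies of $X^\omega$. The group $G_m=G\wr\Sym(m)$ acts on it by isometries. For $f\in G_m$, let $\|f\|$ be the largest length of its $m$ entries. We identify a vertex with the cylinder below it, so the $m$ copies are the vertices of level $0$.

Unless stated otherwise, $H$ is a finitely generated subgroup of some $G_m$, with a fixed finite symmetric generating set. We write $c$ for a bound on the number of pairs $(s,v)$, with $s$ a generator and $v$ on any one level, such that $s|_v\ne1$. We use the following notation.
\begin{enumerate}
\item $H_v$ is the stabilizer of $v$, and $H^v=\{h|_v\mid h\in H_v\}$.
\item For a tuple $\bv=(v_1,\dots,v_r)$ of disjoint vertices, we identify their union with $\Omega_r$. The elements of $H$ that permute the $v_i$ induce on it a finitely generated group $H^{\bv}\le G_r$.
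\item For an invariant set $Y$, the group induced on $Y$ is $H|_Y$ and the kernel of the action is $\ker_Y$. If $Y$ is clopen, then $H|_Y$ has the form $H^\bv$.
\item $\Rist_H(U)$ is the group of elements acting trivially outside $U$.
\end{enumerate}

The closure $\overline H$ of $H$ in the isometry group is compact, and its orbits are the orbit closures of $H$. We call the infinite ones the \emph{components} of $H$. They are Cantor sets on which $H$ acts minimally. A subgroup of finite index splits each component into finitely many relatively open components. If a vertex $v$ meets a component $Y$, then $Y\cap v$ is a component of $H_v$, and $H$ is transitive on the vertices of that level which meet $Y$.

A point $\xi$ is \emph{singular} for $f$ if $f|_v\ne1$ for every vertex $v\ni\xi$. Each $f$ has finitely many singular points. A point is \emph{generic} if its orbit contains no singular point of a generator. All but countably many points are generic. An element fixing a generic point is trivial near that point.

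\subsection{Three consequences of boundedness}
The next lemmas all use that a Schreier graph of $H$ has few edges with non-trivial sections. This is a standard tool for bounded automata; see~\cite{BW,JNS}.

\begin{lemma}\label{lem:finite}
$H$ has finitely many components. If it has none, then $H$ is finite.
\end{lemma}
\begin{proof}
Let $Y$ be an orbit closure containing no singular point of a generator. By compactness there is a level on which all generators have trivial sections at all vertices meeting $Y$. So $Y$ is finite. This proves the first statement.

Suppose that all orbits are finite. Let $\Delta$ be the finite union of the orbits of the singular points of the generators. The generators have finitely many sections. So there is $d$ such that, for every vertex $v$ missing $\Delta$, their sections $d$ levels below $v$ are trivial. The same then holds for all elements of $H$. A maximal vertex missing $\Delta$ has an orbit of bounded length, so $H$ acts on the union of this orbit as a permutation group of bounded degree. These vertices have dense union, and $H$ has finitely many homomorphisms to a given symmetric group. Hence $H$ is finite.
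\end{proof}

In particular, the kernel of the action of $H$ on the union of its components is locally finite.

\begin{lemma}[Finitely many types]\label{lem:types}
Fix $H$, $r$ and $C$. The tuples $\bv=(v_1,\dots,v_r)$ with $[H_{v_i}:\bigcap_jH_{v_j}]\le C$ for all $i$ give only finitely many groups $H^\bv$. In particular, there are finitely many groups $H^v$.
\end{lemma}
\begin{proof}
Consider the Schreier graph on the orbit of $\bv$. Label the edge from $\bw$ to $s\bw$ by $(s|_{w_1},\dots,s|_{w_r})$, and mark the tuples that are permutations of $\bv$. The elements of $H^\bv$ are read along the paths from $\bv$ to the marked tuples. A vertex is the $i$-th entry of at most $C$ tuples in the orbit, so at most $rCc$ edges have a non-trivial label. Contract all other edges and keep the marks. The resulting connected graph still determines $H^\bv$, and there are finitely many possibilities for it.
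\end{proof}

\begin{lemma}[Bounded cuts]\label{lem:cuts}
Let $\xi$ be generic and $H_\xi\le A\le H$. Then $[H:A]<\infty$ or $|A\xi|\le c$.
\end{lemma}
\begin{proof}
Let $F_n$ be the set of points of $H\xi$ that agree with $\xi$ beyond level $n$. These finite sets exhaust $H\xi$, since $\xi$ is generic. At most $c$ edges of the Schreier graph leave $F_n$.

If $[H:A]=\infty$, take an infinite simple path $A,g_1A,g_2A,\dots$ in the Schreier graph of $H/A$, where $g_0=1$ and each $g_{i+1}g_i^{-1}$ is a generator. The sets $g_iA\xi$ are pairwise disjoint because $H_\xi\le A$. So the paths $(g_i\eta)_{i\ge0}$, for $\eta\in A\xi$, are infinite, simple and pairwise disjoint. Any $c+1$ of them would start in a common $F_n$ and leave it by different edges.
\end{proof}

\section{Normal subgroups and leading coefficients}\label{sec:normal}

Throughout this section, $Y$ is a component of $H$ and $N$ is a normal subgroup of $H$, not necessarily finitely generated.

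\subsection{Large normal subgroups}
We begin with a dichotomy.

\begin{lemma}\label{lem:dichotomy}
Exactly one of the following holds.
\begin{enumerate}
\item Every orbit closure of $N$ in $Y$ is open in $Y$.
\item $N|_Y$ is finite, and $N_v$ fixes $Y\cap v$ pointwise for all sufficiently deep $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\overline H$ permutes the $\overline N$-orbits in $Y$ transitively and isometrically. Apply Lemma~\ref{lem:cuts} to $NH_\xi$, for a generic $\xi\in Y$. If its index is finite, then there are finitely many $\overline N$-orbits in $Y$, and (i) holds. Otherwise they are all isometric to one finite set. Every sufficiently deep level then separates the points of each orbit, which gives (ii).
\end{proof}

We call $N$ \emph{large} on $Y$ in case (i), and \emph{small} on $Y$ in case (ii).

For $\zeta\in Y$, let $H^0_\zeta$ be the group of elements acting trivially on a neighbourhood of $\zeta$ in $Y$. For a vertex $u$ meeting $Y$, put
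\[
M_u=\gen{H^0_\zeta\mid\zeta\in Y\cap u}.
\]
This is a normal subgroup of $H_u$. As generic points are dense, it is also generated by the stabilizers of the generic points of $Y\cap u$.

\begin{lemma}\label{lem:sections}
If $N$ is large on $Y$, then there is a vertex $u$ meeting $Y$ with the following property. For all sufficiently deep $v$ meeting $Y$, the index $[H^v:N^v]$ is finite and at most $[H_u:M_u]$.
\end{lemma}
\begin{proof}
Choose $u$ such that $Y\cap u$ lies in one $\overline N$-orbit. Then $N_u$ acts minimally on $Y\cap u$. For $h\in H_u$, let $O(h)$ be the set of points of $Y\cap u$ that have a neighbourhood in $\Omega_m$ on which $h$ agrees with an element of $N$. This set is open in $Y\cap u$. It is also $N_u$-invariant: if $h=n$ near $y$ and $n'\in N_u$, then
\[
h=(hn'h^{-1})\,n\,n'^{-1}\quad\text{near }n'y .
\]
So $O(h)$ is empty or equal to $Y\cap u$.

The elements with $O(h)=Y\cap u$ form a subgroup $L$, and by the above $L$ contains $N_uM_u$. By Lemma~\ref{lem:cuts} it has finite index, so it is finitely generated. On every sufficiently deep vertex meeting $Y\cap u$, each generator of $L$ and its inverse agree with elements of $N$. Since $L$ permutes these vertices, the same holds for every element of $L$. Thus $N^v=L^v$ and $[H^v:N^v]\le[H_u:L]$. Conjugation gives the result for the other deep vertices meeting $Y$.
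\end{proof}

The next theorem contains Theorem~\ref{thm:structure}(i). Its proof is the leading-coefficient step. Similar nilpotency arguments for subdirect products appear in~\cite{BM}.

\begin{theorem}\label{thm:nilpotent}
If $N$ is large on every component of $H$, then $H/N$ is virtually nilpotent.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:sections} and~\ref{lem:finite} there is a level $\{v_1,\dots,v_r\}$ on which every $[H^{v_i}:N^{v_i}]$ is finite. Let $N_0$ be the stabilizer of this level in $N$. Let $A_0$ consist of the elements of $H$ that fix the level and whose section at each $v_i$ is the section at $v_i$ of some element of $N_0$. Then $N_0\le A_0$ and $[H:A_0]<\infty$.

Let $A_i\lhd A_0$ consist of the elements whose first $i$ sections are trivial. Take $a\in A_i$ and $b\in A_0$, and choose $n\in N_0$ with the same section as $b$ at $v_{i+1}$. Commutators are computed cell by cell, so $[a,b]$ and $[a,n]\in N_0$ have the same first $i+1$ sections. Hence $[A_i,A_0]\le A_{i+1}N_0$. As $A_r=1$, the group $A_0/N_0$ is nilpotent.
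\end{proof}

\subsection{Branching components}
Call $Y$ \emph{abelian} if $H|_Y$ is virtually abelian, and \emph{branching} otherwise. The components into which a subgroup $A$ of finite index splits $Y$ are of the same kind as $Y$. Indeed, if $Y'$ is one of them, then the action of the normal core of $A$ on $Y$ embeds in a finite power of $A|_{Y'}$.

\begin{lemma}\label{lem:branching}
\begin{enumerate}
\item If $N$ is large on $Y$, $R\le N$ is normal in $H$, and $N/R$ is locally finite, then $R$ is large on $Y$.
\item If $Y$ is branching and $N_1,N_2$ are large on $Y$, then so is $[N_1,N_2]$.
\item If $Y$ is branching, then there is a constant $I$ with $[H_u:M_u]\le I$ for all $u$ meeting $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $R$ is small, then $N_v|_{Y\cap v}$ is locally finite for deep $v$. But by Lemma~\ref{lem:sections} it has finite index in the infinite finitely generated group $H_v|_{Y\cap v}$.

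(ii) If $[N_1,N_2]$ is small, then for deep $v$ the group $N_1^v\cap N_2^v$ acts on $Y\cap v$ as an abelian group. It has finite index in $H^v$, so $Y$ is abelian.

(iii) The index depends only on $H^u$ and one of its components. By Lemmas~\ref{lem:finite} and~\ref{lem:types} it suffices to show that it is finite. Suppose not, and take a generic $\xi\in Y\cap u$. By Lemma~\ref{lem:cuts}, $M_u$ is small on $Y\cap u$. For each $h\in H_u$ the group $M_u\gen h$ has infinite index, since $H_u|_{Y\cap u}$ is not virtually cyclic. Lemma~\ref{lem:cuts} now gives $h^{c!}\in H_\xi\le M_u$. So $H_u|_{Y\cap u}$ has finite exponent. A finitely generated residually finite group of finite exponent is finite~\cite{Ze}, and we have a contradiction.
\end{proof}

By (ii), a normal subgroup with virtually solvable quotient is large on every branching component.

We say that a branching component $Y$ is \emph{linked} to a component $Y'$ if $\ker_{Y'}$ is small on $Y$.

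\begin{lemma}\label{lem:linked}
\begin{enumerate}
\item If $Y$ is linked to $Y'$, then $Y'$ is branching. Being linked is an equivalence relation on the branching components.
\item Let $U$ be an invariant clopen set. If a branching component $Y\subseteq U$ is linked to no component outside $U$, then $\Rist_H(U)$ is large on $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $N=\ker_Y\ker_{Y'}$ is small on $Y$, so $H/N$ is not virtually nilpotent. Hence $Y'$ is branching. Apply Theorem~\ref{thm:nilpotent} on an invariant clopen set whose only component is $Y'$. It shows that $\ker_Y$ is small on $Y'$. So two branching components are linked exactly when their kernels are commensurable.

(ii) Let $N$ be the intersection of the kernels on the components outside $U$. It is large on $Y$ by Lemma~\ref{lem:branching}(ii). It acts outside $U$ as a locally finite group, so Lemma~\ref{lem:branching}(i) applies.
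\end{proof}

\section{Shift-stable subgroups}\label{sec:stable}

To reduce an element to its sections, we must know which parts of the tree can be acted on independently. Some points move in lockstep, as in a diagonal subgroup, and must be kept together. We first show that only finitely many points move in lockstep with a given one. We then construct the shift-stable subgroups.

\subsection{Synchronized points}
Let $A_n$ be the stabilizer of level $n$ in $H$, and call its branching components \emph{$n$-cells}. Two points of branching components are \emph{synchronized}, written $\xi\sim\eta$, if their $n$-cells are linked for every $n$.

This is a closed, $\overline H$-invariant equivalence relation. If two $n$-cells are not linked, then the kernel on one has open orbit closures on the other. The same holds for its subgroups of finite index, so the $(n+1)$-cells inside them are not linked either. For a subset $V$ of a component $Y$, let $\widetilde V$ be the set of points of $Y$ synchronized with a point of $V$. If $V$ is clopen in $Y$, then so is $\widetilde V$, because the orbit maps $\overline H\to Y$ are open.

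\begin{lemma}\label{lem:sync}
\begin{enumerate}
\item If $\xi\not\sim\eta$, then $\xi$ and $\eta$ have neighbourhoods $V$ and $V'$ in their components such that $V'$ lies in one orbit closure of the pointwise stabilizer of $V$.
\item If $Y$ and $Y'$ are linked, then each $\xi\in Y$ is synchronized with a point of $Y'$.
\item A class of $\sim$ has empty interior in every component.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This follows from the definition and Lemma~\ref{lem:dichotomy}.

(ii) Otherwise, by compactness, some $n$-cell $C\ni\xi$ is linked to no $n$-cell in $Y'$. The intersection of the kernels of $A_n$ on these cells is large on $C$ by Lemma~\ref{lem:branching}(ii). Then $\ker_{Y'}$ is large on $Y$.

(iii) Suppose that a class contains $Y\cap u$. Let $h\in H^0_\zeta$ with $\zeta\in Y\cap u$. Then $h$ is trivial on some $n$-cell $C\subseteq u$, where we take $n$ at least the level of $u$. All $n$-cells in $Y\cap u$ are linked to $C$. So the pointwise stabilizer of $C$ induces a finite group on $Y\cap u$, and this group is normalized by $A_n$. Thus the image of $h$ in $H_u|_{Y\cap u}$ has finite order and finitely many conjugates. By Dicman's lemma such elements generate a locally finite group. So $M_u|_{Y\cap u}$ is locally finite. But it has finite index in an infinite finitely generated group.
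\end{proof}

By (i) and (iii),
\begin{equation}\label{eq:intrinsic}
\xi\not\sim\eta\iff\overline{H^0_\xi\,\eta}\ \text{ is a neighbourhood of $\eta$ in its component.}
\end{equation}
Hence $\sim$ does not change when $H$ is replaced by a subgroup of finite index. It can be read off from any group $H^\bv$ whose domain contains both points. Also, synchronized points lie in linked components of $H$.

\begin{lemma}\label{lem:ball}
For a branching component $Y$ there is a constant $k\ge1$ with the following property. Let $v'$ be a child of $v$, let $\zeta\in Y\cap v'$, and let $\zeta'\in Y\cap v$ be synchronized with no point of $Y\cap v'$. Then $\overline{H^0_{\zeta'}\zeta}\supseteq Y\cap w$, where $w\ni\zeta$ is the vertex $k$ levels below $v$.
\end{lemma}
\begin{proof}
For fixed $v$ and $v'$, the pairs $(\zeta,\zeta')$ form a compact set. So Lemma~\ref{lem:sync}(i) gives a suitable $k$. The statement depends only on $H^v$, one of its components and a letter of $X$. There are finitely many such data.
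\end{proof}

The next proposition is an analogue of recognizability for substitutions~\cite{Mo}.

\begin{proposition}\label{prop:classes}
Every class of $\sim$ is finite.
\end{proposition}
\begin{proof}
It suffices to consider classes inside one branching component $Y$. For a vertex $w$, we write $\widetilde w$ for $\widetilde{Y\cap w}$.

\smallskip
\textbf{Step 1.} We normalize $H$. Fix a generic $\xi_0\in Y$. The stabilizer of its class contains $H_{\xi_0}$, and it has infinite index by Lemma~\ref{lem:sync}(iii). By Lemma~\ref{lem:cuts}, only finitely many points of $H\xi_0$ are synchronized with $\xi_0$. Choose a vertex $u\ni\xi_0$ that contains no other such point and meets no other component. Finitely many translates of $u$ cover $Y$, so we may replace $H$ by $H^u$. Now $Y$ is the only component, and it has a dense orbit $O$ in which no two distinct points are synchronized.

Suppose that $h$ is trivial on a clopen set $V\subseteq Y$. Then $h$ preserves every class in $\widetilde V$. So it fixes $O\cap\widetilde V$, and hence $\widetilde V$, pointwise. It follows that $\zeta\sim\zeta'$ implies $H^0_\zeta=H^0_{\zeta'}$, and so
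\begin{equation}\label{eq:M}
M_w=\gen{H^0_\zeta\mid\zeta\in\widetilde w}.
\end{equation}

\textbf{Step 2.} Fix $\xi\in Y$, and let $v_l\ni\xi$ be the vertex of level $l$.

\smallskip
\noindent\textbf{Claim.} There is a constant $C$ such that, for every $n$ and every vertex $w$ of level $n$ meeting the class of $\xi$, the group $H_{v_n}\cap H_w$ has index at most $C$ in both $H_{v_n}$ and $H_w$.

\smallskip
\noindent$\blacktriangleright$ The sets $\widetilde v_l$ decrease to the class of $\xi$, which has empty interior. So there is a largest $l$ with $\widetilde w\subseteq\widetilde v_l$. Choose $\zeta'\in\widetilde w\setminus\widetilde v_{l+1}$. After replacing it by a synchronized point, we have $\zeta'\in v_l$. By~\eqref{eq:M} the group $H^0_{\zeta'}$ fixes $w$, so it preserves the closed set $\widetilde w\ni\xi$. Lemma~\ref{lem:ball} gives $\widetilde v_{l+k}\subseteq\widetilde w$. Therefore
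\[
M_{v_{l+k}}\le M_w\le M_{v_l}.
\]
So $M_w$ has index at most $C=|X|^kI$ in both $H_w$ and $H_{v_l}$. If $l\ge n$, then $M_w\le H_{v_n}$, and $[H_w:H_{v_n}\cap H_w]\le C$. If $l<n$, then $H_{v_n}\le H_{v_l}$, and $[H_{v_n}:H_{v_n}\cap H_w]\le C$. These two indices are equal, because $H_{v_n}$ and $H_w$ are conjugate. \hfill$\blacktriangleleft$

\smallskip
\textbf{Step 3.} Suppose that the class of $\xi$ is infinite. For large $n$ it meets arbitrarily many vertices $w\ne v_n$ of level $n$. By the claim and Lemma~\ref{lem:types}, they give a bounded number of groups $H^{(v_n,w)}$. Deleting the edges with non-trivial sections cuts the Schreier graph on $Hv_n$ into at most $c+1$ pieces. Hence there are two such vertices $w\ne w'$ and an element $h\in H$ with
\[
H^{(v_n,w)}=H^{(v_n,w')},\qquad h(w)=w',\qquad h|_w=1 .
\]
The set $w\cap\widetilde v_n$ is non-empty and open in $Y$, so it contains a point $w\zeta\in O$. This point is synchronized with some $\eta\in v_n$. Synchronization is read off from the common group above, so $w'\zeta$ lies in $Y$ and $w'\zeta\sim\eta$. Thus $w\zeta$ and $h(w\zeta)=w'\zeta$ are distinct synchronized points of $O$, a contradiction.
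\end{proof}

\subsection{Constructing the shift-stable subgroups}
A \emph{block} of $H$ is a tuple of disjoint vertices such that each element of $H$ either permutes them or moves their union off itself. We also use the word for the union. For a tuple $\bv$ of $r$ disjoint vertices and $h\in G_r$, the \emph{shift} ${}^{\bv}h$ acts as $h$ on their union and trivially elsewhere.

We use the classical double commutator lemma: if an element $n$ of a normal subgroup $N$ moves a set $W$ off itself, then $N$ contains the derived subgroup $\Rist_H(W)'$. Indeed, for $a,b\in\Rist_H(W)$ the element $nan^{-1}$ commutes with $b$, and it is congruent to $a$ modulo $N$.

\begin{theorem}\label{thm:stable}
Let $A\le G$ be finitely generated, and let $Y_1,\dots,Y_q$ be a full class of linked branching components. Suppose that no $Y_i$ contains two distinct synchronized points. Let $U$ be an invariant clopen set whose components are exactly the $Y_i$. Then there are:
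\begin{enumerate}
\item a block $\bw$ of $A$ inside $U$ whose translates cover the $Y_i$;
\item a block $\bu$ of $H=A^{\bw}$ whose translates cover the components of $H$, such that $H^{\bu}=H$;
\item a normal subgroup $D\le H$ such that $H/D$ is virtually nilpotent, ${}^{\bu}D\le D$ and ${}^{\bw}D\le A$.
\end{enumerate}
All vertices of $\bw$ and $\bu$ have positive level.
\end{theorem}
\begin{proof}
\textbf{Step 1.} We find a block that reproduces itself. By Lemma~\ref{lem:sync}(ii), the relation $\sim$ defines equivariant homeomorphisms $\theta_i\colon Y_1\to Y_i$. For a deep vertex $v$ meeting $Y_1$, put $E_i=\theta_i(Y_1\cap v)$. The translates of $E_i$ are equal or disjoint, and its stabilizer is $A_v$.

Let $u$ be the smallest vertex containing $E_i$. For each $\zeta\in E_i$ there is $\zeta'\in E_i$ in a different child of $u$, and $A^0_{\zeta'}$ preserves $E_i$. By Lemma~\ref{lem:ball}, $E_i$ is the intersection of $Y_i$ with a union of vertices lying $k$ levels below $u$. Let $\bv$ list $v$ first, followed by those vertices that meet $E_i$, for $i=2,\dots,q$. If $v$ is deep enough, the vertices belonging to different $i$ lie in disjoint invariant neighbourhoods of the $Y_i$ inside $U$. Then $\bv$ is a block with stabilizer $A_v$. It is \emph{saturated}: it contains every point synchronized with one of its points.

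The length of $\bv$ is bounded, and the stabilizer of each entry lies in $A_v$. So Lemma~\ref{lem:types} applies. Let $v$ run along a ray in $Y_1$. The levels of all entries tend to infinity, so we find two such blocks with $A^{\bv}=A^{\bv'}$, where each entry of $\bv'$ lies strictly below an entry of $\bv$. Put $H=A^\bv$, and let $\bu$ be $\bv'$ regarded as a block of $H$. Then $H^\bu=H$.

Iterating the identification of the domain of $H$ with $\bu$ gives saturated blocks
\[
W_0\supset W_1\supset W_2\supset\cdots,
\]
where $W_0$ is the whole domain and $W_1$ is $\bu$. The group induced on each is $H$. Let $Y$ be the component of $H$ in its first copy of $X^\omega$. The first vertex of $W_n$ is the only one that meets $Y$, and it has the same stabilizer as $W_n$. The components of $H$ are equivariantly homeomorphic, so a normal subgroup that is large on $Y$ is large on all of them. We simply call it large.

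\smallskip
\textbf{Step 2.} Let $R_n\lhd H$ consist of the elements whose shift to $W_n$ lies in $H$. It is large by Lemmas~\ref{lem:sync}(ii) and~\ref{lem:linked}(ii), applied to the stabilizer of $W_n$. Restricting to $W_1$ shows that $R_{n+1}\le R_n$.

The \emph{depth} of a normal subgroup is the least $d$ such that some element of it moves $W_d$. Large subgroups have finite depth. By normality, a subgroup that moves a translate of $W_d$ also moves $W_d$.

\smallskip
\noindent\textbf{Claim.} The depths of the groups $R_n$ are bounded.

\smallskip
\noindent$\blacktriangleright$ For $N\lhd H$, let $\partial^lN\lhd H$ be the group induced on $W_l$ by the stabilizer of $W_l$ in $N$. The commutator of an element of $\Rist_H(W_j)$ with an element of $R_n$ stabilizing $W_j$ lies in $R_n\cap\Rist_H(W_j)$. Hence $R_{n+j}\ge[\partial^jR_n,R_j]$, and therefore
\begin{equation}\label{eq:comm}
\partial^lR_{n+j}\ge[\partial^{l+j}R_n,\ \partial^lR_j].
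\end{equation}
Let $I$ be the constant of Lemma~\ref{lem:branching}(iii) for $H$ and $Y$. Let $\Gamma$ be the intersection of all subgroups of index at most $I$ in $H|_Y$. It has finite index, and $\Rist_H(W_1)|_Y$ is infinite. So $\Gamma$ contains an element $g\ne1$ supported in $W_1$. Fix $j$ such that $g$ moves some translate of $W_j$ inside $W_1$. By Lemma~\ref{lem:sections} there is $l_0$ such that $(\partial^lR_j)|_Y\ge\Gamma$ for all $l\ge l_0$.

Suppose that $R_n$ has depth $d>l_0+j$, and put $l=d-1-j$. Some $x\in\partial^{l+j}R_n$ moves $W_1$, and some $y\in\partial^lR_j$ induces $g$ on $Y$. The commutator $xyx^{-1}y^{-1}$ acts on $Y\cap W_1$ as $g^{-1}$. By~\eqref{eq:comm}, the group $\partial^lR_{n+j}$ moves $W_j$. So $R_{n+j}$ has depth at most $l+j=d-1$. This contradicts $R_{n+j}\le R_n$. \hfill$\blacktriangleleft$

\smallskip
\textbf{Step 3.} By the claim there is $d$ such that every $R_n$ moves $W_d$. So $D_0=\bigcap_nR_n$ contains $\Rist_H(W_d)'$. The latter is the shift of $R_d'$, which acts as an infinite group on $Y$ by Lemma~\ref{lem:branching}(ii). Hence $D_0$ is large. By its definition, ${}^{\bu}D_0\le D_0$.

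Put $D=D_0'$. It is large and satisfies ${}^{\bu}D\le D$. By Theorem~\ref{thm:nilpotent}, $H/D$ is virtually nilpotent. Finally, $W_0$ is saturated for $A$, so $\Rist_A(W_0)$ is a large normal subgroup of $H$, as in Step 2. It moves some $W_e$. It therefore contains $\Rist_H(W_e)'$, and with it the shift of $D$ to $W_e$. Take for $\bw$ the block $W_e$.
\end{proof}

\section{Standard bases and Subgroup Membership}\label{sec:bases}

\subsection{Standard bases}
A \emph{cut} of $\Omega_m$ is a finite family of maps $\iota_i\colon\Omega_{m_i}\to\Omega_m$ of the following form. On each copy of $X^\omega$, the map $\iota_i$ is $\zeta\mapsto v\,g(\zeta)$, for some $g\in G$ and some vertex $v$ of positive level. The vertices that occur partition $\Omega_m$.

An element $f\in G_m$ \emph{respects} the cut if there are a permutation $\pi$ and elements $f_i\in G_{m_i}$ with $f\iota_i=\iota_{\pi(i)}f_i$ for all $i$. This is decidable. The elements that respect the cut form a group, and $f\mapsto((f_i)_i,\pi)$ is an injective homomorphism on it. By~\eqref{eq:contract} we can compute from the cut a constant $C$ with
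\[
\|f_i\|\le\|f\|/2+C .
\]

\begin{definition}\label{def:basis}
A \emph{reduction system} is a finite set of \emph{nodes}, one of which is the root. Each node $\tau$ carries an integer $m_\tau$, a finitely generated virtually nilpotent group $Q_\tau$, and a partial map $\sigma_\tau\colon G_{m_\tau}\to Q_\tau$. A node is a leaf or an inner node.
\begin{enumerate}
\item At a \emph{leaf}, $\sigma_\tau$ is a homomorphism defined on a finitely generated subgroup $H_\tau$. We also call $H_\tau$ a leaf.
\item An \emph{inner} node has a cut $(\iota_i)$ of $\Omega_{m_\tau}$, and for each $i$ a node $\tau_i$ with $m_{\tau_i}=m_i$. It also has a subgroup $P_\tau\le(\prod_iQ_{\tau_i})\rtimes\Pi_\tau$ and a homomorphism $\mu_\tau\colon P_\tau\to Q_\tau$. Here $\Pi_\tau$ consists of the permutations $\pi$ with $\tau_{\pi(i)}=\tau_i$ for all $i$.
\end{enumerate}
Let $\rho=2C$, where $C$ is a constant valid for all the cuts. At an inner node, $\sigma_\tau$ is given by a finite table for $\|f\|\le\rho$. For $\|f\|>\rho$ it is given by the \emph{reduction rule}
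\begin{equation}\label{eq:rule}
\sigma_\tau(f)=\mu_\tau\big((\sigma_{\tau_i}(f_i))_i,\ \pi\big).
\end{equation}
The right side is defined when $f$ respects the cut with $\pi\in\Pi_\tau$, all $\sigma_{\tau_i}(f_i)$ are defined, and the argument lies in $P_\tau$.

The system is a \emph{standard basis} of a group $H$ if every $\sigma_\tau$ is a homomorphism defined on a subgroup, \eqref{eq:rule} holds for all $f$ at the inner nodes, and the domain at the root is $H$.
\end{definition}

Equality in~\eqref{eq:rule} includes that the two sides are defined for the same $f$. The recursion terminates, since $\|f\|>\rho$ implies $\|f_i\|<\|f\|$. Note also that $\|f\|\le\rho$ implies $\|f_i\|\le\rho$. For a single node with finite $Q_\tau$, the data $(Q_\tau,P_\tau,\mu_\tau)$ resemble Bartholdi's branch structures~\cite{Ba}.

The following test is our counterpart of the S-tile criterion of~\cite{Dong}.

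\begin{proposition}\label{prop:criterion}
Suppose that at every inner node, for all $f,g$ of length at most $\rho$:
\begin{enumerate}
\item the rule~\eqref{eq:rule} holds for $f$;
\item if $\sigma_\tau(f)$ and $\sigma_\tau(g)$ are defined, then $\sigma_\tau(fg)$ is defined and equals $\sigma_\tau(f)\sigma_\tau(g)$.
\end{enumerate}
Then (i) and (ii) hold for all $f$ and $g$.
\end{proposition}
\begin{proof}
For longer $f$, (i) holds by definition. We prove (ii) for all nodes at once, by induction on $\max(\|f\|,\|g\|)$. It holds at the leaves. At an inner node, suppose that the maximum exceeds $\rho$. Then $fg$ respects the cut, and $(fg)_i=f_{\pi_g(i)}g_i$. Both factors are shorter than the maximum. By induction, the argument of $\mu_\tau$ for $fg$ is the product of the arguments for $f$ and for $g$. Now apply (i) and the homomorphism $\mu_\tau$.
\end{proof}

\subsection{Existence of a standard basis}
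We can now finish the proof of the structure theorem.

\begin{proof}[Proof of Theorem~\ref{thm:structure}(ii) and (iii)]
\textbf{Step 1.} We choose a level stabilizer $A$ of $K$. The classes of $\sim$ are finite and form finitely many $\overline K$-orbits. So every sufficiently deep level separates distinct synchronized points. Then Theorem~\ref{thm:stable} applies to each class of linked components of $A$.

On an abelian component, $\overline K$ induces a group with an open abelian subgroup. So for a deep level, $A$ acts as an abelian group on the union of its abelian components. On each of them the induced group acts freely, by minimality. It is therefore virtually cyclic, by Lemma~\ref{lem:cuts} applied to the preimage of an infinite cyclic subgroup. Put two abelian components in the same class if their kernels are commensurable. Passing to a deeper level removes the torsion. We may thus assume that $A$ acts on the union of each such class as an infinite cyclic group.

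For all the classes, branching and abelian, choose disjoint invariant clopen neighbourhoods.

\smallskip
\textbf{Step 2.} Let $U$ be the neighbourhood of an abelian class, and let $N$ be the kernel of $A$ on the union of that class. Then $N|_U$ is locally finite, so $A|_U$ is (locally finite)-by-$\Z$.

The group $N$ is large on every component outside $U$. For branching components this holds because $A/N$ is cyclic. For abelian components it holds because their kernels are not commensurable with $N$. By Lemma~\ref{lem:branching}(i), $\ker_U$ is also large on these components. Theorem~\ref{thm:nilpotent}, applied on the complement of $U$, shows that
\[
A|_U/\Rist_A(U)\cong A/(\ker_U\cdot\Rist_A(U))
\]
is virtually nilpotent. Locally finite subgroups of this finitely generated group are finite. So $N\cap\Rist_A(U)$ has finite index in $N|_U$.

Suppose that $A|_U$ is not virtually cyclic. Then $N\cap\Rist_A(U)$ is an infinite locally finite normal subgroup of $A$. The largest locally finite normal subgroup of $A$ is normal in $K$, so $K$ has an infinite one too. Moreover $K$ is not periodic, since $A$ maps onto $\Z$. Thus $A|_U$ is virtually cyclic under either hypothesis of (iii).

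\smallskip
\textbf{Step 3.} We assign to each node a group $H_\tau$ and a normal subgroup $D_\tau$.
\begin{enumerate}
\item The root has $H_\tau=D_\tau=A$.
\item Each branching class gives an inner node, with the groups $H$ and $D$ of Theorem~\ref{thm:stable}.
\item Each abelian class gives a leaf $H_\tau=A|_U$. We take $D_\tau=1$ if this group is virtually cyclic, and $D_\tau=\Rist_A(U)$ otherwise.
\end{enumerate}
The cut at the root consists of the translates of the blocks $\bw$, the neighbourhoods of the abelian classes, and the remainder. The cut at a branching node consists of the translates of $\bu$ and the remainder. A translate of a block is parametrized through a fixed element of $H_\tau$ that carries the block to it. The other pieces are invariant clopen sets, which we write as unions of vertices of one positive level. On each remainder the group induced is finite, by Lemma~\ref{lem:finite}. We make it a leaf with $D_\tau=1$.

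Let $\sigma_\tau\colon H_\tau\to Q_\tau=H_\tau/D_\tau$ be the quotient maps. At an inner node, every $f\in H_\tau$ respects the cut and has $f_i\in H_{\tau_i}$. Let $P_\tau$ be the image of $H_\tau$ under $f\mapsto((\sigma_{\tau_i}(f_i))_i,\pi)$. By Theorem~\ref{thm:stable}(iii) and normality, $D_\tau$ contains the product of the groups $D_{\tau_i}$ placed on their pieces. So $\sigma_\tau$ factors through a homomorphism $\mu_\tau$ on $P_\tau$.

Conversely, suppose that the right side of~\eqref{eq:rule} is defined for some $f\in G_{m_\tau}$. Then $f$ differs from an element of $H_\tau$ by an element of $\prod_iD_{\tau_i}$, so $f\in H_\tau$. Hence~\eqref{eq:rule} holds for all $f$. Taking as tables the restrictions of the $\sigma_\tau$, we obtain a standard basis of $A$.
\end{proof}

\subsection{The algorithm}
It remains to handle virtually cyclic leaves.

\begin{lemma}\label{lem:cyclic}
Given $t\in G_m$ of infinite order, one can compute an eventually periodic point $\eta$ with infinite $\gen t$-orbit. Given also $f\in G_m$, one can compute a bound on the integers $|k|$ with $f(\eta)=t^k(\eta)$.
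\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite}, $\gen t$ has an infinite orbit. Let $v_n$ be the prefixes of a point in it, and let $a_n\to\infty$ be their orbit lengths. Each $t^{a_n}|_{v_n}$ is a product of a bounded number of sections of $t$, so these elements repeat; compare~\cite{BBSZ}. By search we therefore find a vertex $u$ with orbit length $a$ and a word $v$ with the following properties: for $s=t^a|_u$, the $\gen s$-orbit of $v$ has length $d\ge2$, and $s^d|_v=s$. Then $v^j$ has orbit length $d^j$. Put $\eta=uv^\omega$.

For $L\ge d\|s\|+1$, let $J_L$ be the set of integers $k$ such that $s^k(v^\omega)=g(v^\omega)$ for some $g\in G$ with $\|g\|\le L$. It has at most $|S|^L$ elements. Let $k=r+dk'\in J_L$ with $0\le r<d$. Then
\[
s^{k'}(v^\omega)=(s^{-r}g)|_v\,(v^\omega),
\]
and $k'\in J_L$ by~\eqref{eq:contract}. So $J_L$ is closed under $k\mapsto\lfloor k/d\rfloor$, and its elements satisfy $|k|\le d^{|S|^L}$. Apply this to the sections $(t^{-r}f)|_u$ for $0\le r<a$.
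\end{proof}

The data $u,v$ certify that $t$ has infinite order, and the lemma then decides membership in $\gen t$. Consequently we can enumerate the virtually cyclic subgroups of the groups $G_m$, each with a presentation and a membership algorithm. To do so, guess a normal cyclic subgroup, a finite transversal and the relations between them, and verify the guess.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $G$ containing the input, as in Section~\ref{sec:prelim}. We run two searches in parallel. The first enumerates $K$ and answers ``yes'' if it meets $f$.

The second runs over all levels $n$. For each it computes a symmetric generating set of the level stabilizer $A$ of $K$, and looks for $k\in K$ that acts on level $n$ as $f$ does. If there is no such $k$, it answers ``no''. Otherwise it enumerates the reduction systems whose leaves are virtually cyclic, with $Q_\tau=H_\tau$ and $\sigma_\tau$ the identity. This is possible because presentations of finitely generated virtually nilpotent groups can be enumerated, and in such groups one can decide membership and compute presentations of subgroups~\cite{BCRS}. For each system, the maps $\sigma_\tau$ and their domains are computable. The search answers ``no'' when it finds a system that passes the finite test of Proposition~\ref{prop:criterion}, and whose domain at the root contains the generators of $A$ but not $k^{-1}f$.

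Such a domain is closed under products, so it contains $A$. Hence the answer is correct. If $f\notin K$, then for a suitable $n$ either $k$ does not exist, or the standard basis constructed above is such a system. So the algorithm halts.
\end{proof}

\section{Leaves that are not virtually cyclic}\label{sec:lamps}

The leaves not covered by Theorem~\ref{thm:main} are extensions of subgroups of lamplighter groups. Here we use the decidability result of~\cite{Dong} for wreath products with $\Z$.

\begin{proposition}\label{prop:lamps}
Suppose that $H$ acts on each level as a $p$-group, and on the union $Y$ of its components as an infinite cyclic group. Then membership in $H$ is decidable for elements of $G_m$.
\end{proposition}
\begin{proof}
Write $H=B\rtimes\gen t$ with $B=\ker_Y$. The group $B$ is generated by the elements $a_j=t^jat^{-j}$, where $j\in\Z$ and $a$ lies in a finite set $T$. The set of vertices meeting $Y$ is computable, because each component contains a singular point of a generator, and such points are eventually periodic.

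It suffices to give a procedure that halts exactly when $f\notin H$. The point $\eta$ of Lemma~\ref{lem:cyclic} lies in $Y$, so that lemma leaves finitely many $k$ for which $f\in t^kB$ is possible. Thus we only need a procedure that halts exactly when $f\notin B$. We run the three tests below in parallel. None of them succeeds if $f\in B$.

\smallskip
\textbf{Step 1.} Search for a level on which $f$ agrees with no element of $H$, or moves a vertex meeting $Y$. If this never succeeds, then $f\in\overline H$ and $f$ fixes $Y$ pointwise. We assume so from now on.

\smallskip
\textbf{Step 2.} We compare germs along $Y$. Deep sections lie in $S$, so the elements of $G_m$ fixing a point have at most $|S|$ germs at it. These germs form a finite group, which is trivial unless the point is singular for some element of $G_m$.

Such singular points form finitely many $\gen t$-orbits in $Y$. Indeed, their deep tails lie in the finite set of singular points of elements of $S$. On each level, the vertices meeting $Y$ form a bounded number of pieces connected by $t$-edges with trivial sections. Two points with equal tails and with prefixes in the same piece lie in the same orbit.

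Fix representatives of these orbits, and let $E$ be the product of their groups of germs. Let $\gamma(f)(j)\in E$ be the tuple of germs of $t^{-j}ft^j$ at the representatives. Then $\gamma$ is a homomorphism to $E^{(\Z)}$. We compute $\gamma(f)$ by listing the singular points of $f$, and searching for each of them either in the chosen orbits or in a vertex missing $Y$. The group $\gamma(B)$ is the shift-stable subgroup generated by $\gamma(T)$. Membership in it is decidable, since Subgroup Membership in $E\wr\Z$ is decidable~\cite{LSZ,Dong}. The second test succeeds if $\gamma(f)\notin\gamma(B)$.

If it fails, then $Bf$ meets the group $\Phi$ of elements of $\overline H$ that are trivial on a neighbourhood of $Y$.

\smallskip
\textbf{Step 3.} Let $U\supseteq Y$ be an invariant clopen set, with complement $U^c$. The group $\overline H|_{U^c}=H|_{U^c}$ is a finite $p$-group. The subgroup $\Phi_U\le\Phi$ of elements trivial on $U$ embeds in it as a normal subgroup. So $\Phi\cap H$ is normal in $\overline H$. Put
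\[
Z=\{z\in\Phi\mid z^p\in H,\ [z,H]\subseteq H\}\,/\,(\Phi\cap H).
\]
This is an elementary abelian $p$-group. Suppose that $f\notin B$ and that the first two tests fail. Then $\gen{H,f}\cap\Phi_U$ strictly contains $H\cap\Phi_U$ for some $U$. A non-trivial normal subgroup of a finite $p$-group contains a central element of order $p$. So $\gen{H,f}$ contains a non-trivial coset belonging to $Z$.

\smallskip
\noindent\textbf{Claim.} The group $Z$ is finite.

\smallskip
\noindent$\blacktriangleright$ Call the maximal vertices missing $Y$ \emph{side vertices}. Their groups $H^v$ are finite of bounded order, by Lemmas~\ref{lem:finite} and~\ref{lem:types}. The group $B$ fixes every vertex meeting $Y$. So $B$ embeds in a product of $p$-groups of bounded order, and it is nilpotent of finite exponent.

Let $J$ be large. For each component, take the vertices meeting it on the first level where there are at least $p^J$ of them. They form one $t$-cycle. Let $U$ be the union of these vertices over all components. Below, ``bounded'' means bounded independently of $J$. The set $U^c$ is a union of side vertices with orbits of length at most $|X|p^J$. All orders are powers of $p$, so the order $e$ of $t$ on $U^c$ is at most a bounded multiple of $p^J$.

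The classes of $Z$ represented in $\Phi_U$ form a central subgroup of $Q=H|_{U^c}/(H\cap\Phi_U)$. The group $Q$ is also a quotient of $H|_U$, and $t^e=1$ in $Q$. So the image $B_Q$ of $B$ is generated by the $a_j$ with $0\le j<e$. On $U$, each $a\in T$ is supported in a bounded number of the chosen vertices. An iterated commutator $[a,a'_{j},a''_{j'},\dots]$ is trivial on $U$ unless each entry shares one of these vertices with $a$. This leaves a bounded number of values for each of $j,j',\dots$.

Therefore each lower central factor of $B_Q$ is a $\Z[t]$-module with a bounded number of generators and bounded exponent. So $B_Q$ has a $Q$-invariant series of bounded length whose factors are cyclic $\mathbb F_p[t]$-modules. A submodule of such a factor on which $t$ acts trivially has order at most $p$. Also $Q/B_Q$ is cyclic. Hence the central elementary abelian subgroups of $Q$ have bounded order. As $J$ grows, the groups $\Phi_U$ exhaust $\Phi$, and the claim follows. \hfill$\blacktriangleleft$

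\smallskip
Fix a representative of each non-trivial element of $Z$. The third test enumerates $\gen{H,f}$ and succeeds when it meets one of them. This is Kuznetsov's classical argument for the word problem in simple groups. We have shown that one of the three tests succeeds whenever $f\notin B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Enlarge $G$ to a group as in Section~\ref{sec:prelim}. Take the standard basis of the level stabilizer $A$ constructed in Section~\ref{sec:bases}. Each leaf is finite or satisfies the hypotheses of Proposition~\ref{prop:lamps}, so membership in it is decidable. The homomorphism at a leaf is computed by searching for a word in its generators. The reduction rule then decides membership in $A$, and hence in $K$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

Standard bases reduce membership in a finitely generated group of bounded automata to membership in finitely many leaves. This solves Subgroup Membership in the torsion-free and the periodic case. We end with three questions.
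\begin{enumerate}[label=(\arabic*)]
\item Does every finitely generated subgroup of $\B$ have a decidable membership problem? By Theorem~\ref{thm:structure}, only (locally finite)-by-$\Z$ leaves remain. Outside the $p$-group case, their finite normal subgroups can involve infinitely many simple modules, and Step 3 of Proposition~\ref{prop:lamps} no longer applies.
\item Can Theorem~\ref{thm:binary} be made uniform? Our proof shows that the group $Z$ is finite but does not compute it.
\item What is the complexity of Subgroup Membership in the Basilica group? We find a standard basis by search, and this gives no useful bound on its size.
\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Ba} L. Bartholdi, Representation zeta functions of self-similar branched groups, in \emph{Geometric and Cohomological Group Theory}, Cambridge Univ. Press, 2018.
\bibitem{BCRS} G. Baumslag, F. Cannonito, D. Robinson, D. Segal, The algorithmic theory of polycyclic-by-finite groups, \emph{J. Algebra} 142 (1991).
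\bibitem{ET0L} A. Bishop et al., On the ET0L subgroup membership problem in bounded automata groups, preprint.
\bibitem{BD} C. Bodart, R. Dong, Subgroup and Submonoid Membership in the lampshuffler of $\Z$, arXiv:2610.06108.
\bibitem{BBSZ} I. Bondarenko, N. Bondarenko, S. Sidki, F. Zapata, On the conjugacy problem for finite-state automorphisms of regular rooted trees, \emph{Groups Geom. Dyn.} 7 (2013).
\bibitem{BN} I. Bondarenko, V. Nekrashevych, Post-critically finite self-similar groups, \emph{Algebra Discrete Math.} (2003), no.~4.
\bibitem{BW} I. Bondarenko, J. P. W\"achter, On orbits and the finiteness of bounded automaton groups, \emph{Internat. J. Algebra Comput.} 31 (2021).
\bibitem{BM} M. Bridson, C. F. Miller III, Structure and finiteness properties of subdirect products of groups, \emph{Proc. London Math. Soc.} 98 (2009).
\bibitem{BS} A. Brunner, S. Sidki, The generation of $\mathrm{GL}(n,\Z)$ by finite state automata, \emph{Internat. J. Algebra Comput.} 8 (1998).
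\bibitem{Dong} R. Dong, Standard bases for shift-stable groups and Subgroup Membership in wreath products, arXiv:2608.24620.
\bibitem{Fr} D. Francoeur, On maximal subgroups of infinite index in branch and weakly branch groups, \emph{J. Algebra} 560 (2020).
\bibitem{FL} D. Francoeur, P.-H. Leemann, Subgroup induction property for branch groups, arXiv preprint, 2020.
\bibitem{Ga} A. Garrido, Abstract commensurability and the Gupta--Sidki group, \emph{Groups Geom. Dyn.} 10 (2016).
\bibitem{GW} R. Grigorchuk, J. Wilson, A structural property concerning abstract commensurability of subgroups, \emph{J. London Math. Soc.} 68 (2003).
\bibitem{GZ} R. Grigorchuk, A. \.Zuk, On a torsion-free weakly branch group defined by a three state automaton, \emph{Internat. J. Algebra Comput.} 12 (2002).
\bibitem{JNS} K. Juschenko, V. Nekrashevych, M. de la Salle, Extensions of amenable groups by recurrent groupoids, \emph{Invent. Math.} 206 (2016).
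\bibitem{LSZ} M. Lohrey, B. Steinberg, G. Zetzsche, Rational subsets and submonoids of wreath products, \emph{Inform. and Comput.} 243 (2015).
\bibitem{Mi} K. A. Mikhailova, The occurrence problem for direct products of groups, \emph{Dokl. Akad. Nauk SSSR} 119 (1958).
\bibitem{Mo} B. Moss\'e, Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution, \emph{Theoret. Comput. Sci.} 99 (1992).
\bibitem{Si} S. Sidki, Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity, \emph{J. Math. Sci.} 100 (2000).
\bibitem{Ze} E. Zelmanov, Solution of the restricted Burnside problem for groups of odd exponent, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 54 (1990); and for $2$-groups, \emph{Mat. Sb.} 182 (1991).
\end{thebibliography}

\end{document}
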